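\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\def\eps{\varepsilon}
\def\E{\mathbb E}

\begin{document}
\title{Discontinuities in Extensions of Fractional\\ Precolorings Come Only from Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $g(k,d)$ be the least $\eps$ such that, in every fractionally $k$-colorable graph, all fractional $(k+\eps)$-precolorings of vertices at pairwise distance at least $d$ extend. Van den Heuvel, Kr\'al', Kupec, Sereni and Volec conjectured that the discontinuities of $g$ in $k$ are exactly the points $2+1/m$ with $1\le m<\lfloor d/2\rfloor$. We prove for every $d$ that there are no other discontinuities. At each of these points, $g$ is continuous from the right, and its limit from the left is the corresponding threshold for graphs without $(2m+1)$-cycles. We show that there is always a jump at $k=3$, and we prove the whole conjecture for $d\le9$. Our method also gives an algorithm that computes $g(k,d)$ to any precision.
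\end{abstract}

\section{Introduction and main results}

A basic question on graph colorings asks when colors prescribed at distant vertices can be completed to a coloring of the whole graph. In response to a problem of Thomassen~\cite{T}, Albertson~\cite{A} proved that one extra color suffices if the precolored vertices are at pairwise distance at least four. Albertson and West~\cite{AW} treated circular colorings. This paper concerns fractional colorings.

A \emph{fractional $k$-coloring} of a finite graph gives each vertex a subset of $[0,k)$ of measure one, with disjoint sets on adjacent vertices. A \emph{fractional $k$-precoloring} gives such sets to some of the vertices. For a real $k\ge2$ and an integer $d\ge4$, let $g(k,d)$ be the infimum of all $\eps$ with the following property: in every fractionally $k$-colorable graph, every fractional $(k+\eps)$-precoloring of vertices at pairwise distance at least $d$ extends to a fractional $(k+\eps)$-coloring. Kr\'al', Krnc, Kupec, Lu\v zar and Volec found this function outside the interval $(2,3)$.

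\begin{theorem}[\cite{KKKLV}]\label{thm-known}
Let $k\in\{2\}\cup[3,\infty)$, $d\ge4$ and $d'=\lfloor d/4\rfloor$. Then $g(k,d)$ is the positive solution $\eps$ of
\begin{equation}\label{eq-known}
k-1=\begin{cases}
d'\eps(k+\eps)-\eps,&\text{if }d\equiv0\pmod4;\\
d'\eps k,&\text{if }d\equiv1\pmod4;\\
d'\eps(k+\eps),&\text{if }d\equiv2\pmod4;\\
\eps(d'k+k-1),&\text{if }d\equiv3\pmod4.
\end{cases}
\end{equation}
\end{theorem}

Van den Heuvel, Kr\'al', Kupec, Sereni and Volec~\cite{HKKSV} determined $g(k,4)$ on $(2,3)$ and $g(k,6)$ on $[5/2,3)$, and gave upper bounds in other cases. They discovered that $g$ has jumps, and predicted their location in general. For a fixed $d$, call $k$ \emph{critical} if $k=2+1/m$ for an integer $m$ with $1\le m<\lfloor d/2\rfloor$.

\begin{conjecture}[{\cite[Conjecture 4]{HKKSV}}]\label{conj}
For every $d\ge4$, the discontinuities of $k\mapsto g(k,d)$ are exactly the critical values.
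\end{conjecture}

The formulas in~\cite{HKKSV,KKKLV} verify this only for $d=4$. Without a formula, it is not evident that the number of discontinuities is even finite, since the class of fractionally $k$-colorable graphs acquires new members at every rational $k$. Our main result says that only short odd cycles can cause a jump. For $k=2+1/m$, define $g^*(k,d)$ in the same way as $g(k,d)$, but only for graphs with no cycle of length $2m+1$.

\begin{theorem}\label{thm-main}
Let $d\ge4$. The function $k\mapsto g(k,d)$ is continuous at every non-critical $k\ge2$. At a critical $k$, it is continuous from the right, and its limit from the left is $g^*(k,d)$.
\end{theorem}

The proof shows that a single Kneser graph of computable size is almost as hard to handle as all fractionally $k$-colorable graphs together. This determines $g$ in the following sense.

\begin{theorem}\label{thm-alg}
There is an algorithm which, given $d\ge4$ and rationals $k\ge2$ and $\tau>0$, computes $g(k,d)$ with error at most $\tau$.
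\end{theorem}

We obtain the other implication of Conjecture~\ref{conj} in the following cases. For $d\ge10$, we do not decide whether the predicted jumps below $k=3$ occur.

\begin{theorem}\label{thm-jump}
For every $d\ge4$, the function $k\mapsto g(k,d)$ is discontinuous at $k=3$. For $4\le d\le9$, Conjecture~\ref{conj} holds.
\end{theorem}

The paper is organized as follows. Section~\ref{sect-prel} encodes extensions by random intersecting families, using a variant of the universal graphs of~\cite{AW,HKKSV,KKKLV}. Section~\ref{sect-round} contains our main tool, a rounding lemma that removes noise from such families. Its first step, raising the density to a level at which a family is stable, is an idea of Dinur and Friedgut~\cite{DF}; see also~\cite{FR}. That idea needs the densities on adjacent vertices to sum to noticeably less than one, which fails near a precolored vertex. We use the fact that the edges where it fails form an almost bipartite graph. Section~\ref{sect-non} treats the non-critical values of $k$, and Section~\ref{sect-crit} the critical ones.

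\section{Notation, definitions and preliminary results}\label{sect-prel}

Fix $d\ge4$ and set $P:=\lfloor d/2\rfloor$, $D:=\lfloor(d-1)/2\rfloor$ and $h(k):=k+g(k,d)$. We write $[n]:=\{1,\dots,n\}$ and $z_+:=\max(z,0)$. The set of precolored vertices is always denoted by $W$, and its elements are at pairwise distance at least $d$. \emph{Layer $\ell$} around $s\in W$ consists of the vertices at distance $\ell$ from $s$. The balls of radius $D$ around the vertices of $W$ are disjoint. An edge between two of them exists only if $d$ is odd, and then both its ends are in layers $D$. Vertices outside these balls are called \emph{outer}. An edge inside layer $\ell$ yields an odd cycle of length at most $2\ell+1$, and hence forces fractional chromatic number at least $2+1/\ell$.

A fractional $K$-precoloring defines a random set $W_0\subseteq W$, formed by the vertices that have a uniformly chosen color from $[0,K)$. The precoloring extends if and only if there is a random independent set $R$ such that $R\cap W$ is distributed as $W_0$ and $\Pr[v\in R]\ge1/K$ for all $v$. If all $K$-precolorings extend, then so do all $K'$-precolorings with $K'>K$: enlarge $W_0$, extend, and remove the added vertices. It follows that $h$ is non-decreasing.

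A \emph{$t$-random subset} of a set contains each element independently with probability $t$. A \emph{family} is a set of subsets of $[p]$, identified with its indicator function. It is \emph{increasing} if it is closed under taking supersets. Two families are \emph{cross-intersecting} if each member of one meets each member of the other. An assignment of increasing families to the vertices of a graph is \emph{proper} if adjacent vertices get cross-intersecting families.

Let $p\ge2q$. A \emph{$(p,q)$-scheme of value $\alpha$} is a random tuple $(\beta,F_1,\dots,F_D,J,J')$, consisting of a bit and $D+2$ increasing families, with the following properties.
\begin{enumerate}[(S1)]
\item We have $\Pr[\beta=1]=\alpha$, and $F_1$ is empty whenever $\beta=1$.
\item The families $F_\ell$ and $F_{\ell'}$ are cross-intersecting if $|\ell-\ell'|\le1$, and so are $J$ and $J\cup J'$. Moreover $F_D\subseteq J'$, and $J=J'$ if $d$ is odd.
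\item The pair $(J,J')$ is independent of $\beta$, and its distribution is invariant under permutations of $[p]$.
\item Every $q$-element set belongs to each of $F_2,\dots,F_D,J$ with probability at least $\alpha$. If it is disjoint from $[q]$, the same holds for $F_1$.
\end{enumerate}
For fixed $\alpha$, this is a finite system of linear constraints on the distribution of the tuple. The possible values form a closed set by compactness. The value can be decreased by resetting $\beta$ to zero according to an independent coin. Hence the possible values form an interval $[0,\alpha(p,q)]$, and $\alpha(p,q)$ can be computed to any precision by linear programming and bisection.

\begin{lemma}\label{lem-scheme}
We have $\alpha(p,q)\ge1/h(p/q)$.
\end{lemma}

\begin{proof}
For each $q$-element set $X\subseteq[p]$ and each $i\in[n]$, take a \emph{ray} formed by a vertex $s_{X,i}$ and $D$ layers. The first layer consists of copies of the $q$-element sets disjoint from $X$, all joined to $s_{X,i}$. Each further layer consists of copies of all $q$-element sets. Join disjoint sets in equal or consecutive layers of a ray. If $d$ is odd, also join disjoint sets in the last layers of different rays. If $d$ is even, add a \emph{base}, which serves as a common layer $D+1$ of all rays. The resulting graph maps homomorphically to the Kneser graph on the $q$-element subsets of $[p]$, so it is fractionally $p/q$-colorable. The vertices $s_{X,i}$ are at pairwise distance at least $d$.

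Let $K>h(p/q)$, and let $C_1,\dots,C_n\subseteq[0,K)$ be sets of measure one that are independent as events. Precolor each $s_{X,i}$ by $C_i$ and extend. Choose a color $\omega$, a permutation $\pi$ of $[p]$ and an index $i$, uniformly and independently. Let $\beta$ indicate whether $\omega\in C_i$. Let $F_\ell$ be the increasing family generated by the sets having color $\omega$ in layer $\ell$ of the ray $(\pi([q]),i)$. Define $J'$ likewise from the union of the layers $D$ of all rays. Define $J$ from the base if $d$ is even, and put $J:=J'$ otherwise. Finally, apply $\pi^{-1}$ to all these families.

All requirements hold with $\alpha=1/K$, except possibly the independence in (S3). The pair $(J,J')$ is determined by $(\omega,\pi)$, and $\Pr[\beta=1\mid\omega,\pi]$ has mean $1/K$ and variance at most $1/n$. So any limit point of these distributions as $n\to\infty$ is a scheme of value $1/K$.
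\end{proof}

\section{Rounding intersecting families}\label{sect-round}

For an integer $N\ge4$, put $\gamma:=N^{-2}$, $\zeta_j:=(\gamma/2)^j$ and $\eta_N:=\zeta_N/2$. An \emph{$N$-sample} from $S\subseteq[p]$ is a $\zeta_j$-random subset of $S$, where $j\in[N]$ is chosen uniformly. For an increasing family $f$, a set $Z\subseteq[p]$ and $b\in[0,1]$, define
\[f^{Z,b}:=\bigl\{x:\ \Pr\nolimits_z[(x\setminus Z)\cup z\in f]>1/2\bigr\},\]
where $z$ is a $b$-random subset of $Z$. This family is increasing, and $x\in f^{Z,b}$ implies $x\cup Z\in f$. If $f_1,f_2$ are cross-intersecting and $b_1+b_2\le1$, then $f_1^{Z,b_1}$ and $f_2^{Z,b_2}$ are cross-intersecting, since the two random subsets of $Z$ can be coupled to be disjoint.

The first lemma says that this operation loses little, even if the argument is slightly perturbed.

\begin{lemma}\label{lem-stable}
Let $f$ be increasing, $S\subseteq[p]$ and $y\subseteq[p]\setminus S$. Let $x,x'$ be random subsets of $S$ such that the pairs $(\mathbf 1_{i\in x},\mathbf 1_{i\in x'})$, $i\in S$, are independent and identically distributed, with $\Pr[i\in x]=t$ and $\Pr[i\in x'\setminus x]\le2\eta_N$. If $Z$ is an independent $N$-sample from $S$ and $t+\gamma\le b\le1$, then
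\[\Pr\bigl[x'\cup Z\cup y\in f\ \text{ and }\ x\cup y\notin f^{Z,b}\bigr]\le2/N.\]
\end{lemma}

\begin{proof}
Let $\psi(a)$ be the probability that the union of $y$ and a $\min(1,t+a)$-random subset of $S$ lies in $f$. This function is non-decreasing. Condition on the index $j$ used for $Z$, and let $x'':=(x\setminus Z)\cup z$, where $z$ is a $b$-random subset of $Z$. Whenever the event in the statement occurs, $x''\cup y\notin f$ with conditional probability at least $1/2$.

We have $x''\subseteq x\cup x'\cup Z$. Both sets have independent elements. The density of the first is at least $t+\gamma\zeta_j=t+2\zeta_{j+1}$, and that of the second is at most $t+2\zeta_j$. Hence the event has probability at most $2(\psi(2\zeta_j)-\psi(2\zeta_{j+1}))$. The average of these numbers over $j\in[N]$ is at most $2/N$.
\end{proof}

To \emph{resample $S$ with bias $c$} means to modify a set as follows: each $i\in S$ is selected independently with probability $\eta_N$, and each selected element is put into the set with probability $c$ and left out otherwise. Let $T_{S,c}f(x)$ be the probability that the set obtained from $x$ in this way lies in $f$.

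\begin{lemma}\label{lem-round}
Let $(f_v)$ be a proper assignment on a graph $H$. Let $I$ be a random independent set of $H$, and put $t_v:=\Pr[v\in I]$. Let $S\subseteq[p]$, and let $c_v\in[0,1]$ satisfy $c_u+c_v\le1$ for all edges $uv$. Then there is a random proper assignment $(f'_v)$ such that $f'_v$ is empty whenever $f_v$ is, and
\[\E_x\bigl(T_{S,c_v}f_v(x\cup y)-\E_{f'}f'_v(x\cup y)\bigr)_+\le4/N\]
for every vertex $v$ and every $y\subseteq[p]\setminus S$, where $x$ is a $t_v$-random subset of $S$.
\end{lemma}

\begin{proof}
Write $\varphi_v:=T_{S,c_v}f_v$. For an edge $uv$, the two resamplings can be coupled so that disjoint sets remain disjoint. Therefore
\begin{equation}\label{eq-edge}
\varphi_u(x)+\varphi_v(x')\le1\qquad\text{whenever }x\cap x'=\varnothing.
\end{equation}
Put $\sigma_v:=t_v-1/2$, so that $\sigma_u+\sigma_v\le0$ on every edge. Call an edge \emph{loose} if $\sigma_u+\sigma_v\le-2\gamma$, and \emph{tight} otherwise.

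For the loose edges, take an $N$-sample $Z$ from $S$ and set $\hat f_v:=f_v^{Z,t_v+\gamma}$. If $t_v+\gamma>1$, then $v$ is on no loose edge, and we let $\hat f_v$ consist of all sets. These families are cross-intersecting along loose edges. By Lemma~\ref{lem-stable},
\begin{equation}\label{eq-loose}
\E_{x,Z}\bigl[\varphi_v(x\cup y)\,(1-\hat f_v(x\cup y))\bigr]\le2/N.
\end{equation}

For the tight edges, independently sample $I$, a uniform $a\in[0,1/N]$ and a uniform sign $\varsigma\in\{-1,1\}$. Let
\[U:=\{v\in I:|\sigma_v|\le a\}\cup\{v:\varsigma\sigma_v>a+2\gamma\}.\]
No tight edge has both ends in $U$, since $|\sigma_u+\sigma_v|<2\gamma$ on such an edge. The event $a<|\sigma_v|\le a+2\gamma$ has probability at most $2/N$, so
\[\Pr[v\in U]\ge(1-2/N)(1/2-1/N)\ge1/2-2/N.\]
Choose $\tau\in[0,1/2]$ uniformly and independently. Put $\tau_v:=\tau$ for $v\in U$, and $\tau_v:=1-\tau$ otherwise. Then $\tau_u+\tau_v\ge1$ on tight edges, and $\Pr[\tau_v<z]\ge z-2/N$ for all $z\in[0,1]$.

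Define $f'_v:=\{x\in\hat f_v:\varphi_v(x)>\tau_v\}$. This family is increasing, and it is empty if $f_v$ is. By~\eqref{eq-edge}, the assignment is proper. Finally, we have $\E f'_v\ge\varphi_v\,\E\hat f_v-2/N$ pointwise, so~\eqref{eq-loose} gives the required estimate.
\end{proof}

\section{Non-critical values}\label{sect-non}

We want to use a $(p,q)$-scheme on a fractionally $k$-colorable graph, where $k$ may be slightly larger than $p/q$. Sampling $p$ colors gives each vertex a subset of $[p]$, but these sets may be too small for the scheme. The idea is to enlarge them by resampling with suitable biases, and then to remove the resampling by Lemma~\ref{lem-round}. The biases only have to satisfy one inequality for each edge. This is why odd cycles are the only obstacle.

Put $w_0:=1$ and $w_1:=k-1$. For $\rho\ge0$, let $e_\ell:=(1-\ell\rho)_+/2$. For $\ell\ge1$ and $i\in\{0,1\}$, define
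\[c^\rho_{\ell,i}:=\begin{cases}
1/2+e_\ell/w_i,&\text{if }i\equiv\ell\pmod2;\\
1/2-e_{\ell-1}/w_i,&\text{otherwise.}
\end{cases}\]
These numbers lie in $[0,1]$. Since $e_0=1/2$ and $0\le e_{\ell-1}-e_\ell\le\rho/2$, we have
\begin{gather}
c^\rho_{1,0}=0,\qquad c^\rho_{\ell,i}+c^\rho_{\ell+1,i}\le1,\qquad c^\rho_{\ell,i}\le1/2\ \text{ if }\ell\rho\ge1,\label{eq-c}\\
w_0c^\rho_{\ell,0}+w_1c^\rho_{\ell,1}\ge(k-\rho)/2.\label{eq-total}
\end{gather}

\begin{lemma}\label{lem-transfer}
Let $r\in[P]$, and put $\rho:=1/r$ if $r<P$ and $\rho:=0$ if $r=P$. Suppose that $N\ge4$ and
\[2+\rho+2/N\le k\le3,\qquad p\ge N^{9N},\qquad |q/p-1/k|\le N^{-4N}.\]
Let $G$ be a fractionally $k$-colorable graph with no odd cycle shorter than $2r+1$. If $1/K\le\alpha(p,q)-11/N$, then every fractional $K$-precoloring of $W$ extends to $G$.
\end{lemma}

\begin{proof}
Write $\alpha:=\alpha(p,q)$, $\eta:=\eta_N$ and $\theta:=N^{-4N}$. Fix a scheme of value $\alpha$, and a random independent set $I$ of $G$ that contains each vertex with probability exactly $1/k$. We construct $R$ in four steps.

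\emph{Step 1.} Take independent copies $I_1,\dots,I_p$ of $I$ and let $x(v):=\{j:v\in I_j\}$. Adjacent vertices get disjoint sets. Independently, sample $W_0$ and enlarge it to a subset of $W$ containing each $s\in W$ with probability $\alpha$. Let $\beta_s$ indicate whether $s$ is in the enlarged set. Independently of all this, sample $(J,J')$ from the scheme.

For each $s\in W$, choose $\pi_s$ uniformly among the permutations of $[p]$ for which $\pi_s([q])$ contains $x(s)$ or is contained in it. By (S3), the triple $(\beta_s,\pi_s^{-1}J,\pi_s^{-1}J')$ is distributed as in the scheme and is independent of $(I_1,\dots,I_p,\pi_s)$. Complete it to a sample of the scheme according to the conditional distribution, and put $F^s_\ell:=\pi_sF_\ell$.

\emph{Step 2.} Let $G_s$ be the graph induced by layers $1,\dots,D$ around $s$, without the edges inside layer $P$. For $v$ in layer $\ell$, set $f_v:=F^s_\ell$ and $c_{v,i}:=c^\rho_{\ell,i}$. The assignment $(f_v)$ is proper on $G_s$. An edge of $G_s$ can lie inside layer $\ell$ only if $r\le\ell<P$. So $c_{u,i}+c_{v,i}\le1$ on all edges of $G_s$, by~\eqref{eq-c}.

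\emph{Step 3.} Let $S_0:=x(s)$ and $S_1:=[p]\setminus S_0$. Apply Lemma~\ref{lem-round} to $(f_v)$ with the set $S_0$, the biases $c_{v,0}$, and $I$ conditioned on $s\in I$. Apply it again to the outcome $(f'_v)$ with $S_1$, the biases $c_{v,1}$, and $I$ conditioned on $s\notin I$. Both applications use fresh randomness. Call the result $(f''_v)$.

\emph{Step 4.} Take an independent $N$-sample $Z_0$ from $[p]$, and put $\hat J:=J^{Z_0,1/2}$ and $\hat J':=(J')^{Z_0,1/2}$. Let $R$ consist of
\begin{itemize}
\item the set $W_0$,
\item the outer vertices $v$ with $x(v)\in\hat J$, and
\item the vertices $v$ of the graphs $G_s$ with $x(v)\in f''_v$, where in layer $D$ we also require $x(v)\in\hat J'$.
\end{itemize}

The set $R$ is independent. Indeed, if $s\in W_0$, then $F^s_1$ is empty, and so no neighbor of $s$ is in $R$. No edge of $G_s$ lies in $R$, because $(f''_v)$ is proper. Each remaining edge joins two outer vertices, or an outer vertex to a layer $D$, or (for odd $d$) two vertices of layers $D$. These edges are excluded by (S2).

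It remains to estimate $\Pr[v\in R]$. Let $v$ be in $G_s$. Write $T_i:=T_{S_i,c_{v,i}}$, and let $x'(v)$ be obtained from $x(v)$ by both resamplings. Condition on $x(s)$, $J'$, $Z_0$ and the assignment $(f_u)$ on $G_s$. The sets $x(v)\cap S_0$ and $x(v)\cap S_1$ are then independent, and they have the distributions required in the two applications of Lemma~\ref{lem-round}. Pointwise, we have
\[(T_1T_0f_v-\E f''_v)_+\le T_1\bigl[(T_0f_v-\E f'_v)_+\bigr]+\E\bigl(T_1f'_v-\E[f''_v\mid f']\bigr)_+.\]
At $x(v)$, each term on the right has expectation at most $4/N$. Thus the event $x(v)\in f''_v$ may be replaced by $x'(v)\in f_v$ at a loss of at most $8/N$, even when it is intersected with the event $x(v)\in\hat J'$.

Now remove the conditioning. The coordinates of the pair $(x(v),x'(v))$ are independent and identically distributed, and they are independent of $(J',Z_0)$. The set $x(v)$ is $1/k$-random, and $1/k+N^{-2}\le1/2$. If $v$ is in layer $D$, then $f_v\subseteq J'$, so Lemma~\ref{lem-stable} yields
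\begin{equation}\label{eq-interface}
\Pr[x'(v)\in f_v\text{ and }x(v)\notin\hat J']\le2/N.
\end{equation}
In every layer we therefore have
\begin{equation}\label{eq-cover}
\Pr[v\in R]\ge\Pr[x'(v)\in f_v]-10/N.
\end{equation}
By Lemma~\ref{lem-stable}, this holds for an outer vertex as well, if we put $f_v:=J$ and obtain $x'(v)$ by resampling $[p]$ with bias $1/2$.

By~\eqref{eq-total}, each $x'(v)$ is an $a$-random subset of $[p]$ for some $a\ge(1+\eta/N)/k\ge1/k+5\theta$. By Chebyshev's inequality, with probability at least $1-1/(2\theta^2p)\ge1-1/N$ we have
\begin{equation}\label{eq-size}
|x'(v)|\ge q+3\theta p\qquad\text{and}\qquad|\pi_s([q])\setminus x(s)|\le2\theta p,
\end{equation}
where the second inequality is omitted for outer vertices. In layer $1$, the set $x'(v)$ is disjoint from $x(s)$, since $c^\rho_{1,0}=0$. So~\eqref{eq-size} implies that $x'(v)$ contains a $q$-element set, which in layer $1$ can be chosen disjoint from $\pi_s([q])$. By (S4) and the independence noted in Step 1, $\Pr[x'(v)\in f_v]\ge\alpha-1/N$. Together with~\eqref{eq-cover}, this gives $\Pr[v\in R]\ge1/K$.
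\end{proof}

\begin{theorem}\label{thm-non}
The function $h$ is continuous at every non-critical $k\in(2,3)$. At a critical $k$, its limit from the left is $k+g^*(k,d)$.
\end{theorem}

\begin{proof}
Let $N$ be large and $\theta:=N^{-4N}$. Choose $p\ge N^{9N}$ and $q$ with $k-\theta/2<p/q<k$.

If $k$ is not critical, let $r:=\min(P,\lceil1/(k-2)\rceil)$. With $\rho$ as in Lemma~\ref{lem-transfer}, we have $2+\rho<k<2+1/(r-1)$. Hence that lemma applies to all fractionally $(k+\theta/2)$-colorable graphs. With Lemma~\ref{lem-scheme}, we get
\[1/h(k+\theta/2)\ge\alpha(p,q)-11/N\ge1/h(p/q)-11/N.\]
Since $h$ is monotone and $N$ is arbitrarily large, $h$ is continuous at $k$.

If $k=2+1/m$ is critical, then Lemma~\ref{lem-transfer} applies with $r=m+1$ to the fractionally $k$-colorable graphs with no $(2m+1)$-cycle. This gives $1/(k+g^*(k,d))\ge1/h(p/q)-11/N$, so $k+g^*(k,d)$ is at most the left limit. The opposite inequality holds because a fractionally $k'$-colorable graph with $k'<k$ has no $(2m+1)$-cycle.
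\end{proof}

\section{Critical values}\label{sect-crit}

\subsection{Continuity from the right}

When $k$ is close to $2+1/m$, resampling cannot enlarge the sets on a $(2m+1)$-cycle through a precolored vertex. We modify the scheme instead, so that it accepts slightly smaller sets on such cycles.

The first lemma does this for one edge. Its proof combines the usual uncrossing argument for monotonicity of optimal solutions (see~\cite{To}) with a random perturbation of the objective, a device also used to obtain stable algorithms~\cite{KY}.

Let $S\subseteq[p]$, and let $x^-\subseteq x^0\subseteq x^+$ be random subsets of $S$. Let $y,y'$ be random subsets of $[p]\setminus S$, independent of them. For a family $A$ and $\sigma\in\{-,0,+\}$, write
\[\mu^\sigma(A):=\Pr[x^\sigma\cup y\in A]\qquad\text{and}\qquad\nu^\sigma(A):=\Pr[(S\setminus x^{-\sigma})\cup y'\in A].\]

\begin{lemma}\label{lem-pair}
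Let $\Lambda,\Lambda'$ be increasing, and let $F\subseteq\Lambda$ and $F'\subseteq\Lambda'$ be cross-intersecting. Put $\Delta:=\mu^+(\Lambda)-\mu^-(\Lambda)+\nu^+(\Lambda')-\nu^-(\Lambda')$. For every $\delta\in(0,1]$, there is a random pair of increasing cross-intersecting families $A\subseteq\Lambda$ and $A'\subseteq\Lambda'$ with
\[\E\mu^-(A)\ge\mu^0(F)-\delta-6\Delta/\delta\qquad\text{and}\qquad\E\nu^-(A')\ge\nu^0(F')-\delta-6\Delta/\delta.\]
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to satisfy any given convex combination of the two inequalities, say with weights $w$ and $w'$. We need not make $A$ and $A'$ increasing, since they can be closed upwards afterwards.

For $x\subseteq S$, call a pair $(B,B')$ of cross-intersecting families on $[p]\setminus S$ \emph{admissible} if $x\cup z\in\Lambda$ for all $z\in B$, and $(S\setminus x)\cup z\in\Lambda'$ for all $z\in B'$. For $\lambda\in[0,\delta]$, let $\Phi_\lambda(x)$ be the maximum of
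\[(w+\lambda)\Pr[y\in B]+w'\Pr[y'\in B']\]
over the admissible pairs. Let $(B_x,B'_x)$ be an optimal pair with $|B_x|$ as large as possible.

Suppose that $x\subseteq\tilde x$. The pair $(B_x\cap B_{\tilde x},B'_x\cup B'_{\tilde x})$ is admissible for $x$, and the pair $(B_x\cup B_{\tilde x},B'_x\cap B'_{\tilde x})$ is admissible for $\tilde x$. Their values sum to $\Phi_\lambda(x)+\Phi_\lambda(\tilde x)$. So both are optimal, and hence $B_x\subseteq B_{\tilde x}$. It follows that
\[A:=\{x\cup z:x\subseteq S,\ z\in B_x\}\qquad\text{and}\qquad A':=\{(S\setminus x)\cup z:x\subseteq S,\ z\in B'_x\}\]
are cross-intersecting.

An optimal pair for one of $x^-,x^0,x^+$ becomes admissible for another after we delete the sets that are no longer allowed. Hence the three numbers $\E\Phi_\lambda(x^\sigma)$ differ by at most $2\Delta$, for each $\lambda$. Now choose $\lambda\in[0,\delta]$ uniformly. The function $\lambda\mapsto\Phi_\lambda(x)$ is convex and piecewise linear, with slope $\Pr[y\in B_x]$ almost everywhere. Thus
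\[\E\mu^\sigma(A)=\E\bigl[\Phi_\delta(x^\sigma)-\Phi_0(x^\sigma)\bigr]/\delta,\]
and so $\E\mu^-(A)\ge\E\mu^+(A)-4\Delta/\delta$. Moreover,
\[w\,\E\mu^+(A)+w'\,\E\nu^-(A')\ge\E\Phi_0(x^+)-\delta\ge w\mu^0(F)+w'\nu^0(F')-2\Delta-\delta,\]
because the sections of $F$ and $F'$ form an admissible pair for $x^0$. The lemma follows.
\end{proof}

Fix $m\ge2$ and let $p/q=2+1/m$, so that $q/m$ is an integer. Put $X_0:=[q]$ and $X_1:=[p]\setminus[q]$. For $\ell\in[m]$, define
\[n_{\ell,i}:=\begin{cases}q-\lfloor\ell/2\rfloor\,q/m,&\text{if }i\equiv\ell\pmod2;\\ \lfloor\ell/2\rfloor\,q/m,&\text{otherwise.}\end{cases}\]
For $\kappa\ge0$, let $u_\ell^\kappa$ be a uniformly random set with $(n_{\ell,i}-\lfloor\kappa q\rfloor)_+$ elements in each $X_i$. Note that $u^0_\ell$ has $q$ elements, and that $u_1^0$ avoids $[q]$. Let $\Pi$ be the path $1,2,\dots,m$ with a loop at $m$.

\begin{lemma}\label{lem-cycle}
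For every $\xi\in(0,1)$ there is $\kappa>0$ such that the following holds for all large $q$. For every proper assignment $F_1,\dots,F_m$ on $\Pi$, there are a $\xi$-random set $Z\subseteq[p]$ and random increasing families $H_1,\dots,H_m$ and $H'_m\subseteq H_m$ such that:
\begin{enumerate}[(a)]
\item $x\in H_\ell$ implies $x\cup Z\in F_\ell$;
\item $H_\ell$ and $H_{\ell+1}$ are cross-intersecting for $\ell<m$, and so are $H_m$ and $H'_m$;
\item $\Pr[u_\ell^\kappa\in H_\ell]\ge\Pr[u^0_\ell\in F_\ell]-\xi$ for $\ell<m$, and
\[\tfrac12\Pr[u_m^\kappa\in H_m]+\tfrac12\Pr[u_m^\kappa\in H'_m]\ge\Pr[u^0_m\in F_m]-\xi.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell\ell'$ be an edge of $\Pi$ with $\ell\le\ell'$. If $i\equiv\ell\pmod2$, then $n_{\ell,i}+n_{\ell',i}=|X_i|$, and we call the edge \emph{tight} in $X_i$. Otherwise the sum is $|X_i|-q/m$. For each $i$, the tight edges are vertex-disjoint.

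Let $M$ be large in terms of $m$ and $\xi$, and put $\kappa:=\eta_M/2$. We treat the two classes $X_i$ in two rounds, starting with the class in which the loop is not tight.

Consider the round for $S=X_i$, and denote the current families by $F_\ell$. Let $y_\ell$ be distributed as $u^0_\ell\setminus S$ in the first round, and as $u^\kappa_\ell\setminus S$ in the second. Put $t_\ell:=n_{\ell,i}/|S|\le m/(m+1)$. Take an $M$-sample $Z_S$ from $S$, and let
\[\Lambda_\ell:=F_\ell^{Z_S,\,t_\ell+M^{-2}}.\]
These families are cross-intersecting along all edges that are not tight in $S$.

Give the elements of $S$ independent uniform labels from $[0,1]$. Let $x^-_\ell$, $x^0_\ell$ and $x^+_\ell$ consist of the $(n_{\ell,i}-\lfloor\kappa q\rfloor)_+$, $n_{\ell,i}$ and $n_{\ell,i}+\lfloor\kappa q\rfloor$ elements with the smallest labels, respectively. With probability tending to one as $q\to\infty$, the set $x^-_\ell$ contains all elements with label below $t_\ell-2\kappa$, and all labels in $x^+_\ell$ are below $t_\ell+2\kappa$. For large $q$, Lemma~\ref{lem-stable} therefore gives
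\[\Pr[x^+_\ell\cup Z_S\cup y_\ell\in F_\ell\text{ and }x^-_\ell\cup y_\ell\notin\Lambda_\ell]\le3/M.\]
Consequently, both the event $x^0_\ell\cup y_\ell\in F_\ell\setminus\Lambda_\ell$ and the event that $\Lambda_\ell$ contains $x^+_\ell\cup y_\ell$ but not $x^-_\ell\cup y_\ell$ have probability at most $3/M$.

If $\ell$ is on no tight edge, replace $F_\ell$ by $\Lambda_\ell$. For a tight edge $\ell\ell'$, the set $S\setminus x_\ell^{-\sigma}$ is distributed as $x^\sigma_{\ell'}$. Apply Lemma~\ref{lem-pair} to $F_\ell\cap\Lambda_\ell\subseteq\Lambda_\ell$ and $F_{\ell'}\cap\Lambda_{\ell'}\subseteq\Lambda_{\ell'}$ with $\delta=M^{-1/2}$, and note that $\E\Delta\le6/M$. If $\ell\ne\ell'$, replace the two families by $A$ and $A'$. For the loop, which is tight only in the second round, put $H_m:=A\cup A'$ and $H'_m:=A\cap A'$. These two families are cross-intersecting, and their indicator functions have the same sum as those of $A$ and $A'$.

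Each new family lies in the corresponding $\Lambda_\ell$. So the first round yields a proper assignment on $\Pi$, and the second yields families satisfying (b). In expectation, each round loses at most $3/M+37/\sqrt M\le\xi/2$, which gives (c). Property (a) holds for the set $Z_{X_0}\cup Z_{X_1}$. Given the densities of the two samples, this set contains its elements independently with probabilities at most $M^{-2}\le\xi$, so it can be enlarged to a $\xi$-random set.
\end{proof}

\begin{lemma}\label{lem-right}
Let $2\le m<P$, $N\ge2m(m+1)$ and $p/q=2+1/m$. If $q$ is large enough and $k\ge p/q$ is close enough to $p/q$, then $1/h(k)\ge\alpha(p,q)-12/N$.
\end{lemma}

\begin{proof}
We follow the proof of Lemma~\ref{lem-transfer} and change only Step 2. The terms $o(\cdot)$ refer to $q\to\infty$ and $k\to2+1/m$, with $N$ fixed.

As $k<2+1/(m-1)$, the layers $1,\dots,m-1$ around $s$ are independent. Let $Q$ be the set of vertices other than $s$ that lie on a shortest path from $s$ to an end of an edge inside layer $m$. An edge of $G_s$ with exactly one end in $Q$ goes from $Q$ to the next layer outwards.

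Apply Lemma~\ref{lem-cycle} with $\xi:=\theta/2$ to the families $F_1,\dots,F_m$ sampled for $s$, and apply $\pi_s$ to its output. Take a fresh copy $I^*$ of $I$, conditioned on $s\in I$ if $m$ is even and on $s\notin I$ if $m$ is odd. For $v$ in layer $\ell$, make the following choices.
\begin{itemize}
\item If $v\notin Q$, put $f_v:=\{x:x\setminus Z\in F^s_\ell\}$ and $c_{v,i}:=c^{1/(m+1)}_{\ell,i}$.
\item If $v\in Q$, put $c_{v,i}:=c^{1/m}_{\ell,i}$ and $f_v:=H_\ell$, except that $f_v:=H'_m$ when $\ell=m$ and $v\notin I^*$.
\end{itemize}
This assignment is proper by (a) and (b) of Lemma~\ref{lem-cycle}, and it is empty in layer $1$ if $F^s_1$ is. For edges with both or neither of their ends in $Q$, the inequalities on the biases follow from~\eqref{eq-c}. For an edge leaving $Q$ from layer $\ell\le m$, they follow from $\frac{\ell}{m+1}\le\frac\ell m$ and $\frac{\ell-1}m\le\frac{\ell+1}{m+1}$. So Steps 3 and 4 produce an independent set $R$, as before.

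In layer $D$, the event $x'(v)\in f_v$ implies $x'(v)\cup Z\in J'$. The set $Z$ is $\xi$-random whatever the outcome of Step 1, and $\eta+\xi\le2\eta$. Thus Lemma~\ref{lem-stable}, applied with $x'(v)\cup Z$ in place of $x'$, still gives~\eqref{eq-interface}. Hence~\eqref{eq-cover} holds, and it suffices to show that $\Pr[x'(v)\in f_v]\ge\alpha-2/N$.

For $v\notin Q$, the estimate~\eqref{eq-size} remains valid, since $k\ge2+1/(m+1)+2/N$. It leaves room to delete $Z$, because $|Z|\le\theta p$ with probability $1-o(1)$. So the claim follows from (S4).

Let $v\in Q$ be in layer $\ell$. For a vertex $z$, write $a_0(z):=k\Pr[z\in I,\,s\in I]$ and $a_1(z):=k\Pr[z\in I,\,s\notin I]$. If $z$ and $z'$ have a common neighbor, then $k\Pr[z\in I,\,z'\notin I]\le k-2$. By induction, a walk of length $j$ from $s$ to $v$ implies
\[a_i(v)\ge1-\lfloor j/2\rfloor(k-2)\qquad\text{for }i\equiv j\pmod2.\]
There are such walks of lengths $\ell$ and $2m+1-\ell$, and $a_0(v)+a_1(v)=1$. Hence $a_i(v)=n_{\ell,i}/q+o(1)$ for both values of $i$. By definition, also $w_ic_{v,i}=n_{\ell,i}/q+o(1)$. If $\ell=m$, we obtain in addition that $\Pr[v\in I^*]=1/2+o(1)$.

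With probability $1-o(1)$, the sets $S_i$ and $\pi_s(X_i)$ differ in $o(q)$ elements, and $\pi_s^{-1}(x'(v))$ has at least $n_{\ell,i}-\lfloor\kappa q\rfloor$ elements in each $X_i$. By the choice of $\pi_s$, the set $\pi_s^{-1}(x'(v))$ is uniformly distributed given its numbers of elements in $X_0$ and $X_1$. It is also independent of $\pi_s^{-1}f_v$. So (S4) and Lemma~\ref{lem-cycle}(c) give $\Pr[x'(v)\in f_v]\ge\alpha-\xi-o(1)$, as required.
\end{proof}

\subsection{Upper bounds}

To exhibit jumps we need explicit extensions. Part (a) of the next lemma recovers the bound of~\cite{KKKLV}. Parts (b) and (c) improve its last steps by giving a color to a whole independent layer, as in~\cite{HKKSV}. For $k\ge2$, $0<\eps\le1$ and $K:=k+\eps$, put
\[(B_P,L_P):=\begin{cases}
\bigl((k-1)(1-1/K),\ \eps(1-1/K)\bigr),&\text{if $d$ is even;}\\
\bigl((k-1)(K-1)/k,\ \eps/k\bigr),&\text{if $d$ is odd,}
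\end{cases}\]
and define $B_{\ell-1}:=B_\ell+L_\ell$ and $L_{\ell-1}:=\eps-L_\ell$. Summing the recurrence shows that the equation $B_1=k-1$ is equivalent to~\eqref{eq-known}.

\begin{lemma}\label{lem-upper}
Every fractional $K$-precoloring of $W$ in a fractionally $k$-colorable graph $G$ extends in each of the following cases:
\begin{enumerate}[(a)]
\item $B_1=k-1$;
\item $G$ has no triangle, $B_2\le k-1$ and $B_2/(k-1)+L_2\ge1$;
\item $d\ge6$, $G$ has no cycle of length three or five, $B_2\le k-1$, $B_3\ge(k-1)\eps$ and $B_3/(k-1)+(k-1)\eps\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be as in Lemma~\ref{lem-transfer}. We describe the use of a uniformly random color, and \emph{measure} means $K$ times probability. Draw a copy of $I$ independently of the color. If $d$ is even, replace it by the empty set with probability $\eps/K$. The outer vertices in this set receive the color.

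Let $s\in W$ be precolored by $C$. In each layer $\ell\le P$ around $s$, the color has one of three states. In state $a$, it is given to the vertices of the layer that lie in a copy of $I$ conditioned on $s\in I$. State $b$ is the same with the condition $s\notin I$. An \emph{idle} color is not used in the layer. A color keeps its copy of $I$ from one layer to the next, unless it is idle in one of them. Changes of state are decided without looking at the copy.

In layer $P$, the state is given by the initial draw. For odd $d$, we then make idle a measure $\eps/k$ of $a$-colors outside $C$, and a measure $(k-1)\eps/k$ of $b$-colors in $C$. The states $a$ and $b$ now have measures $1$ and $k-1$, so each vertex of the layer receives measure one. Outside $C$, the $b$-colors have measure $B_P$ and the idle colors have measure $L_P$.

To pass from layer $\ell$ to layer $\ell-1$, give state $b$ to the idle colors outside $C$, and make the same measure of $b$-colors in $C$ idle. At the same time, give state $a$ to the idle colors in $C$, and make the same measure of $a$-colors outside $C$ idle. The available measures are $k-1-B_\ell$ and $K-1-B_{\ell-1}$, respectively, and they suffice if $B_{\ell-1}\le k-1$. The total measures of the states do not change, and $(B_\ell,L_\ell)$ becomes $(B_{\ell-1},L_{\ell-1})$.

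In layer $1$ we use only colors outside $C$. A $b$-color covers a neighbor of $s$ with probability $1/(k-1)$, which proves (a). For (b), stop in layer $2$, keep the $b$-colors in layer $1$, and give the idle colors outside $C$ to all of layer $1$.

For (c), stop in layer $3$ and give its idle colors to all of layer $2$. We can then remove from layer $2$ a measure $\eps$ of $a$-colors and a measure $(k-1)\eps$ of $b$-colors, all outside $C$, and give them to all of layer $1$. Each neighbor of $s$ receives measure $B_3/(k-1)-\eps+k\eps\ge1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-alg}]
By Lemma~\ref{lem-upper}(a), the positive solution of~\eqref{eq-known}, which is less than one, is an upper bound on $g(k,d)$ for all $k\ge2$. This bound is continuous and is attained at $k=2$. Since $h$ is non-decreasing, $h$ is continuous at $2$. Theorem~\ref{thm-known} covers $[3,\infty)$. Theorem~\ref{thm-non} covers the other non-critical values and all left limits. Right-continuity at $2+1/m$ for $2\le m<P$ follows from Lemmas~\ref{lem-scheme} and~\ref{lem-right} and the monotonicity of $h$.

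For the algorithm, we may assume that $k=p/q\in(2,3)$. For large $N$ and sufficiently large $q$, Lemmas~\ref{lem-scheme}, \ref{lem-transfer} and~\ref{lem-right} give
\[\alpha(p,q)-12/N\le1/h(k)\le\alpha(p,q).\]
The required size of $q$ is computable: it is explicit in Lemma~\ref{lem-transfer}, and in Lemmas~\ref{lem-cycle} and~\ref{lem-right} it comes from Chebyshev's inequality. Since $2\le h(k)\le4$, it suffices to approximate $\alpha(p,q)$.
\end{proof}

\subsection{Lower bounds for distances up to nine}

\begin{lemma}\label{lem-lower}
We have $g(\frac52,7)\ge\frac27$, $g(\frac52,8)>0.22$, $g(\frac52,9)\ge\frac15$, $g(\frac73,8)>0.18$ and $g(\frac73,9)\ge\frac16$.
\end{lemma}

\begin{proof}
Let $m\in\{2,3\}$ and $K:=h(2+1/m)$. By Lemma~\ref{lem-scheme}, there is a $(2m+1,m)$-scheme of value $1/K$. The sets $A_i:=[m]+im$, taken modulo $2m+1$, form a cycle in the Kneser graph. We name its vertices $-m,\dots,m$. Consider the graph on
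\[\Gamma:=\{(\ell,i):\ \ell\in[D],\ |i|\le\min(\ell,m),\ i\equiv\ell\pmod2\}\]
in which $(\ell,i)$ and $(\ell',i')$ are adjacent if $|\ell-\ell'|\le1$ and $ii'$ is an edge of the cycle. Layers $\ell-1$ and $\ell$ induce a $(2m+1)$-cycle for $m\le\ell\le D$. The set $U:=\{(\ell,i)\in\Gamma:A_i\in F_\ell\}$ is independent, and it avoids layer $1$ if $\beta=1$. With $V_b:=\E\bigl[|U|\bigm|\beta=b\bigr]$, property (S4) gives
\begin{equation}\label{eq-count}
|\Gamma|\le V_1+(K-1)V_0.
\end{equation}

The set $J_0:=\{i:A_i\in J\}$ is independent of $\beta$, and its distribution is invariant under rotations. In cycles of length five and seven, every independent set extends to a maximum one. So some maximum independent set $Y\supseteq J_0$ of the cycle contains all $i$ with $(D,i)\in U$. For odd $d$, every maximum independent set containing $J_0$ has this property. In that case we may take $Y$ to be uniformly distributed and independent of $\beta$.

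\emph{Distances seven and eight.} Here $D=3$, $|\Gamma|=2m+3$ and $V_1\le m$. The vertices $(1,\pm1)$ are twins of $(3,\pm1)$. List the sets $Y$ by repeatedly rotating $\{-2,0\}$ or $\{-2,0,2\}$ by two. The largest possible values of $|U|$ are then
\[2,2,3,4,3\quad\text{for }m=2,\qquad\text{and}\qquad3,3,4,5,5,4,3\quad\text{for }m=3.\]
For $d=7$ and $m=2$, this gives $V_0\le14/5$, and~\eqref{eq-count} yields $K\ge39/14$.

Let $d=8$. A non-empty $J_0$ lies in at most $m+1-|J_0|$ sets $Y$, and these are cyclically consecutive in the list. Average the best value over the rotations of $J_0$.
\begin{itemize}
\item For $m=2$ and $|J_0|=0,1,2$, we get at most $\frac{20}5,\frac{16}5,\frac{14}5$, which is at most $4-\frac35|J_0|$.
\item For $m=3$ and $|J_0|=0,1,2,3$, we get at most $\frac{35}7,\frac{31}7,\frac{29}7,\frac{27}7$, which is at most $5-\frac8{21}|J_0|$.
\end{itemize}
Since $\E|J_0|\ge(2m+1)/K$, inequality~\eqref{eq-count} gives $4K^2-12K+3\ge0$ and $15K^2-41K+8\ge0$, respectively. Hence $K>2.72$ for $m=2$, and $K>2.52$ for $m=3$.

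\emph{Distance nine.} Here $D=4$ and $|\Gamma|=2m+6$. If $\beta=1$, then $|U|\le m+|Y\cap\{-2,0,2\}|$, so $V_1\le m+3m/(2m+1)$. For $m=2$, two $5$-cycles cover $\Gamma$. So $V_0\le4$, and~\eqref{eq-count} gives $K\ge27/10$.

For $m=3$, layers $1$ and $2$ induce a path on five vertices, and layers $3$ and $4$ induce a $7$-cycle. Thus $|U|\le6$. Equality forces $U$ to be the union of layers $2$ and $4$, and hence $Y=\{-2,0,2\}$. Therefore $V_0\le36/7$, and~\eqref{eq-count} gives $K\ge5/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-jump}]
For $k=3$ and $\eps=g(3,d)$, we have $B_2+L_2=2$ and $L_2>0$. Both inequalities in Lemma~\ref{lem-upper}(b) are then strict, so they also hold for a slightly smaller $\eps$. Hence $g^*(3,d)<g(3,d)$.

For $d\le9$, the remaining critical pairs $(k,d)$ are listed in the table below. The bounds on $g(k,d)$ come from Lemma~\ref{lem-lower} and from $g(k,6)\ge g(k,7)$. For $k=5/2$, each bound on the left limit is a value of $\eps$ that satisfies Lemma~\ref{lem-upper}(c). For $k=7/3$, we use the following bounds from~\cite[Theorems 3.2 and 5.2]{HKKSV}, valid for rational $k\in[2,7/3)$:
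\[g(k,9)\le\frac1{k+k(k-1)^2},\qquad\text{and}\qquad g(k,8)\le\eps\ \text{ if }\ \eps(k-1)^2+\eps\,\frac{k-1+\eps}{k+\eps}\ge\frac1{k+\eps}.\]
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$(k,d)$&$(\frac52,6)$&$(\frac52,7)$&$(\frac52,8)$&$(\frac52,9)$&$(\frac73,8)$&$(\frac73,9)$\\
\midrule
left limit at most&$0.25$&$0.25$&$0.2$&$0.19$&$0.17$&$27/175$\\
$g(k,d)$ at least&$2/7$&$2/7$&$0.22$&$0.2$&$0.18$&$1/6$\\
\bottomrule
\end{tabular}
\end{center}
Every column shows a jump. By Theorem~\ref{thm-main}, there are no other discontinuities.
\end{proof}

\section{Open problems}

Theorem~\ref{thm-main} reduces the rest of Conjecture~\ref{conj} to the following question.

\begin{problem}
Is $g^*(2+1/m,d)<g(2+1/m,d)$ whenever $d\ge10$ and $2\le m<\lfloor d/2\rfloor$?
\end{problem}

By the proofs of Theorems~\ref{thm-alg} and~\ref{thm-non}, both sides can be computed to any precision. So each true instance can be confirmed by a finite computation.

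At a non-critical $k$, our proof gives $|g(k\pm\delta,d)-g(k,d)|=O\bigl(\log\log(1/\delta)/\log(1/\delta)\bigr)$ as $\delta\to0$. The known formulas are much more regular than this.

\begin{problem}
Is $k\mapsto g(k,d)$ Lipschitz continuous between consecutive critical values?
\end{problem}

\begin{thebibliography}{9}
\bibitem{A} M. O. Albertson, You can't paint yourself into a corner, \emph{J. Combin. Theory Ser. B} 73 (1998), 189--194.
\bibitem{AW} M. O. Albertson and D. B. West, Extending precolorings to circular colorings, \emph{J. Combin. Theory Ser. B} 96 (2006), 472--481.
\bibitem{DF} I. Dinur and E. Friedgut, Intersecting families are essentially contained in juntas, \emph{Combin. Probab. Comput.} 18 (2009), 107--122.
\bibitem{FR} E. Friedgut and O. Regev, Kneser graphs are like Swiss cheese, arXiv:1702.04073.
\bibitem{HKKSV} J. van den Heuvel, D. Kr\'al', M. Kupec, J.-S. Sereni and J. Volec, Extensions of fractional precolorings show discontinuous behavior, \emph{J. Graph Theory} 77 (2014), 299--329.
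\bibitem{KKKLV} D. Kr\'al', M. Krnc, M. Kupec, B. Lu\v zar and J. Volec, Extending fractional precolorings, \emph{SIAM J. Discrete Math.} 26 (2012), 647--660.
\bibitem{KY} S. Kumabe and Y. Yoshida, Lipschitz continuous algorithms for graph problems, arXiv:2211.04674.
\bibitem{T} C. Thomassen, Color-critical graphs on a fixed surface, \emph{J. Combin. Theory Ser. B} 70 (1997), 67--100.
\bibitem{To} D. M. Topkis, Minimizing a submodular function on a lattice, \emph{Oper. Res.} 26 (1978), 305--321.
\end{thebibliography}
\end{document}
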